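\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbd}{\mathbb{D}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cd}{\stackrel{\mathcal{D}}{\longrightarrow}}

\begin{document}

\title{\bf The Optimal Dependence Condition for Testing Structural Breaks via Ordinal Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schnurr and Dehling test for a change in the dependence between two time series by counting coincident ordinal patterns. Their limit theorems concern $1$-approximating functionals of an absolutely regular process and require $\sum_k(\sqrt{a_k}+\beta_k)<\infty$, where $a_k$ are the approximation constants and $\beta_k$ the mixing coefficients. We prove that
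\[
 \sum_k\big(\sqrt{a_k/k}+\alpha_k\big)<\infty
\]
is enough, where $\alpha_k\le\beta_k$ are the strong mixing coefficients. The polynomial rate needed for $a_k$ thus drops from $k^{-2-\epsilon}$ to $k^{-1-\epsilon}$.

The new condition is exact. For any monotone rates that violate it, we construct a stationary process for which the normalized estimation error and the test statistic tend to infinity in probability. We also obtain the exact condition for approximation in any $L^\nu$, $1\le\nu\le\infty$, and for any concave modulus of continuity in place of the Lipschitz assumption. No moments are needed, and only the increments have to be stationary.
\end{abstract}

\noindent{\it Keywords:} Time series, invariance principle, near epoch dependence, strong mixing, change-point test.

\section{Introduction}

Schnurr and Dehling (2017) developed the asymptotic theory of ordinal pattern dependence, a notion due to Schnurr (2014). The basic parameter is the probability $p$ that two time series show the same ordering in a window of $h+1$ consecutive observations. Their main results are a central limit theorem for the relative frequency $\hat p_n$ and the limit law of the associated CUSUM statistic $T_n$ (Theorems 2.4 and 2.7 in the arXiv version). They assume that the data are a functional of an absolutely regular process, that $2k+1$ coordinates of this process determine an observation up to an $L^1$-error $a_k$, that differences of observations have Lipschitz distribution functions, and that
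\begin{equation}\label{old}
 \sum_{k=1}^\infty\big(\sqrt{a_k}+\beta_k\big)<\infty .
\end{equation}
Here we determine how much dependence these theorems can bear. They remain true under
\begin{equation}\label{new}
 \sum_{k=1}^\infty\Big(\sqrt{\frac{a_k}{k}}+\alpha_k\Big)<\infty ,
\end{equation}
and they fail for every pair of monotone rates for which this series diverges. For instance, $a_k=k^{-1}(\log k)^{-c}$ is admissible if and only if $c>2$. In particular $\sum a_k<\infty$, the classical condition for bounded functionals (Ibragimov and Linnik (1971), Theorem 18.6.3), is not sufficient for ordinal patterns.

Later work has extended the theory in other directions. Long-range dependence is treated by Betken et al.\ (2021) and by N\"u\ss gen and Schnurr (2021). Schnurr and Fischer (2022) allow ties when the data themselves are absolutely regular. Betken, Micali and Schmidt-Hieber (2025) prove an invariance principle for the pattern frequencies of a series whose increments form a causal linear process with summable coefficients. These results use additional structure, and they neither contain ours nor follow from them. Approximating functionals remain a standard framework for ordinal statistics (cf.\ Schnurr et al.\ (2024), Silbernagel and Wei\ss\ (2025)). We know of no earlier improvement of the rate in \eqref{old} in this generality.

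Let us explain where the gain comes from. A pattern and its approximation differ with probability $O(\sqrt{a_k})$, and \eqref{old} arises from summing these probabilities. That bound treats the errors as if they could occur in long runs. But an error needs either a poor approximation or a near tie in the approximating series. Near ties are local events, so distant coordinates cannot arrange them in runs. Lemma~\ref{le:key} makes this precise. It is related to the comparison of conditional Kolmogorov and Wasserstein distances in Dedecker and Prieur (2005).

For causal functionals of an i.i.d.\ sequence, such a bound could be combined with the criterion of Maxwell and Woodroofe (2000) and Peligrad and Utev (2005), which accounts for the weight $k^{-1/2}$ in \eqref{new}. The general case presents two further difficulties. For two-sided functionals, errors at distant times interact with each other. Moreover, summable mixing coefficients give no control of normalized sums beyond the second moment. We overcome both by estimating partial sums and clusters of near ties together, using a deterministic inequality for subadditive functions of intervals.

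Section 2 contains the assumptions and the limit theorems, and Section 3 shows that the rates are optimal. The longer proofs are collected in Section 4, and Section 5 concludes. The main results are Theorems~\ref{th:main} and~\ref{th:opt}. For applications, the relevant statement is Corollary~\ref{co:test}.

We write $x^+=\max(x,0)$, $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_\nu$ for the $L^\nu$-norm. Intervals of time indices consist of integers, and $|I|$ is the number of points of $I$.

\section{Methodology}

We work under assumptions that are more general than \eqref{new}, and then recover \eqref{new} as an example.

\subsection{Definitions and General Framework}

Fix $h\ge1$ and let $\mathcal S_{h+1}$ be the set of permutations of $\{0,\dots,h\}$. The ordinal pattern $\Pi(x_0,\dots,x_h)\in\mathcal S_{h+1}$ lists the indices in decreasing order of the values, with the larger index first in case of a tie. Given a bivariate series $(X_i,Y_i)_{i\in\bbz}$ and a function $\varphi:\mathcal S_{h+1}^2\to[0,1]$, put
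\[
 \xi_i:=\varphi\big(\Pi(X_i,\dots,X_{i+h}),\Pi(Y_i,\dots,Y_{i+h})\big),\qquad
 p:=E\xi_0,\qquad \hat p_n:=\frac1n\sum_{i=1}^{n-h}\xi_i .
\]
The \emph{classical case} is $\varphi(\pi,\pi')=1_{\{\pi=\pi'\}}$. Other choices give the weighted ordinal pattern dependence of Schnurr and Dehling (2017).

Let $(Z_i)_{i\in\bbz}$ be a stationary process with values in a measurable space. Its strong mixing coefficients are
\[
 \alpha_k:=\sup\big\{|P(A\cap B)-P(A)P(B)|:\ A\in\sigma(Z_i,i\le0),\ B\in\sigma(Z_i,i\ge k)\big\}.
\]
The absolute regularity coefficient $\beta_k\ge\alpha_k$ is the total variation distance between the joint law of $(Z_i)_{i\le0}$ and $(Z_i)_{i\ge k}$ and the product of their laws. A \emph{functional} of $Z$ is a process of the form $f((Z_{i+j})_{j\in\bbz})$, $i\in\bbz$, with $f$ measurable. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,1]$ with $\omega(0)=0$ and $\omega(1)=1$. Every modulus is subadditive.

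We assume that there are a modulus $\omega$, a constant $L\ge1$ and numbers $b_k\ge0$ with the following properties.
\begin{itemize}
\item[(A1)] For $1\le j\le h$ and $x\ge0$, both $P(|X_j-X_0|\le x)$ and $P(|Y_j-Y_0|\le x)$ are at most $L\omega(x)$.
\item[(A2)] The increments $D_i:=(X_i-X_{i-1},Y_i-Y_{i-1})$ are a functional of $Z$. For every $k\ge1$ there are approximations $D_i^{(k)}=f_k(Z_{i-k},\dots,Z_{i+k})$ with
\[
 E\big(\omega(\|D_0-D_0^{(k)}\|)-b_k\big)^+\le b_k^2 .
\]
\item[(A3)] $\sum_{k\ge1}\big(b_k/\sqrt k+\alpha_k\big)<\infty$.
\end{itemize}

\begin{example}\label{ex:lp}
Let $(X_i,Y_i)$ be a functional of $Z$ such that $X_j-X_0$ and $Y_j-Y_0$ have Lipschitz distribution functions for $1\le j\le h$. Then (A1) holds with $\omega(x)=\min(x,1)$. Let $1\le\nu\le\infty$, and suppose that $(X_0,Y_0)$ is within $L^\nu$-distance $a_k$ of a function of $Z_{-k},\dots,Z_k$. Taking differences gives $D_0^{(k+1)}$ with error at most $2a_k$. Since $(z-b)^+\le z^\nu/b^{\nu-1}$ for finite $\nu$ and $b>0$, (A2) holds with $b_1=1$ and $b_{k+1}=(2a_k)^{\nu/(\nu+1)}$. For $\nu=\infty$ the exponent is read as $1$, and (A2) is immediate. Thus (A3) becomes
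\[
 \sum_{k=1}^\infty\big(k^{-1/2}a_k^{\nu/(\nu+1)}+\alpha_k\big)<\infty .
\]
For $\nu=1$ this is \eqref{new}. In particular, the assumptions of Schnurr and Dehling (2017) imply (A1)--(A3).
\end{example}

\begin{remark}
If ties have probability zero, (A1) holds for some modulus, as one sees by taking a least concave majorant. Since $\omega$ is bounded, (A2) involves no moments of the data. A different moment-free form of near epoch dependence was introduced by Dehling et al.\ (2017).
\end{remark}

\subsection{Asymptotic Distribution of the Estimator of $p$}

Throughout, $W$ denotes standard Brownian motion.

\begin{theorem}\label{th:main}
Under (A1)--(A3), the series $\sigma^2:=\Var(\xi_0)+2\sum_{j=1}^\infty\Cov(\xi_0,\xi_j)$ converges, and
\[
 W_n:=\Big(\frac1{\sqrt n}\sum_{i=1}^{[n\lambda]}(\xi_i-p)\Big)_{0\le\lambda\le1}\cd\sigma W
 \qquad\text{in }D[0,1].
\]
The variables $\sup_\lambda W_n(\lambda)^2$, $n\ge1$, are uniformly integrable. In particular,
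\[
 \sqrt n(\hat p_n-p)\cd N(0,\sigma^2)\qquad\text{and}\qquad n\Var(\hat p_n)\to\sigma^2 .
\]
\end{theorem}

Absolute convergence of the series is not asserted. For this reason we also give a direct treatment of the variance estimator. Like Schnurr and Dehling, we use the Bartlett form of the kernel estimator studied by De Jong and Davidson (2000):
\[
 \hat\sigma_n^2:=\frac1n\sum_{i,j=1}^{n-h}\Big(1-\frac{|i-j|}{\ell_n}\Big)^+(\xi_i-\hat p_n)(\xi_j-\hat p_n).
\]

\begin{theorem}\label{th:var}
Assume (A1)--(A3). If $\ell_n\to\infty$ and $\ell_n/n\to0$, then $\hat\sigma_n^2\to\sigma^2$ in probability. If moreover $\sigma>0$, then $\sqrt n(\hat p_n-p)/\hat\sigma_n\cd N(0,1)$.
\end{theorem}

Both theorems are proved in Section 4.

\subsection{Structural Breaks}

The test statistic of Schnurr and Dehling is
\[
 T_n:=\max_{0\le k\le n-h}\frac1{\sqrt n}\Big|\sum_{i=1}^k(\xi_i-\hat p_n)\Big| .
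\]

\begin{corollary}\label{co:test}
Under (A1)--(A3),
\[
 T_n\cd\sigma\sup_{0\le\lambda\le1}|W(\lambda)-\lambda W(1)| .
\]
If $\sigma>0$, $\ell_n\to\infty$ and $\ell_n/n\to0$, then $T_n/\hat\sigma_n$ converges to the Kolmogorov distribution.
\end{corollary}

\begin{proof}
As $0\le\xi_i\le1$, we have $T_n=\sup_\lambda|W_n(\lambda)-\lambda W_n(1)|+O(n^{-1/2})$. Apply Theorems~\ref{th:main} and~\ref{th:var} and the continuous mapping theorem.
\end{proof}

\subsection{The Other Parameters}

The remaining estimators of Schnurr and Dehling (2017) are $\hat q_n$, $\hat r_n$, $\hat s_n$ and the estimator $\hat D_n$ of the average weighted ordinal pattern dependence. Almost surely, each is a polynomial in the relative frequencies of the pairs of patterns $(\pi,\pi')\in\mathcal S_{h+1}^2$.

\begin{corollary}
Under (A1)--(A3), these relative frequencies are jointly asymptotically normal at rate $\sqrt n$, and so are $\hat p_n,\hat q_n,\hat r_n,\hat s_n,\hat D_n$.
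\end{corollary}

\begin{proof}
By an affine transformation, Theorem~\ref{th:main} holds for every real-valued $\varphi$. Now use the Cram\'er--Wold device and the delta method.
\end{proof}

\section{Optimality of the Dependence Condition}

In this section we consider the classical case, with any $h\ge1$.

\begin{theorem}\label{th:opt}
Let $\omega$ be a modulus, and let $(b_k)$ and $(\beta_k^*)$ be nonincreasing nonnegative sequences with $\sum_k(b_k/\sqrt k+\beta_k^*)=\infty$. Then there is a bounded functional $(X_i,Y_i)$ of a stationary absolutely regular process $Z$ with the following properties.
\begin{itemize}
\item[(i)] (A1) holds with $L=2$. The distribution functions of $X_j-X_0$ and $Y_j-Y_0$, $j\ge1$, are continuous. They are Lipschitz if $\omega(x)=\min(x,1)$.
\item[(ii)] For every $k\ge h+2$ we have $\beta_k\le\beta_k^*$, and there is a function $f_k$ such that $\delta_k:=\|(X_0,Y_0)-f_k(Z_{-k},\dots,Z_0)\|$ satisfies
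\[
 \delta_k\le1,\qquad\omega(\delta_k)\le b_k,\qquad P(\delta_k>0)\le b_k .
\]
\item[(iii)] $\sqrt n\,|\hat p_n-p|\to\infty$ and $T_n\to\infty$ in probability.
\end{itemize}
If $\sum_kb_k/\sqrt k=\infty$, then $Z$ can be taken i.i.d.
\end{theorem}

Applied with $b_{k+1}/2$ in place of $b_k$, the theorem yields a counterexample that satisfies (A2) for all large $k$. So (A3) is optimal for every modulus. That $\sum\beta_k<\infty$ is the borderline for general bounded sequences is known (cf.\ Doukhan et al.\ (1994), Bradley (1997)). The main new point is the borderline for the approximation rate. In the setting of Example~\ref{ex:lp} we obtain a characterization.

\begin{corollary}\label{co:iff}
Let $1\le\nu\le\infty$, and let $(a_k)$ and $(\beta_k^*)$ be nonincreasing and nonnegative. Consider all processes as in Example~\ref{ex:lp} whose $L^\nu$-approximation errors are at most $a_k$ and which satisfy $\beta_k\le\beta_k^*$, both for all large $k$. The following are equivalent:
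\begin{itemize}
\item[(a)] $\sum_k\big(k^{-1/2}a_k^{\nu/(\nu+1)}+\beta_k^*\big)<\infty$;
\item[(b)] $\sqrt n(\hat p_n-p)$ converges in distribution for each of these processes;
\item[(c)] $T_n$ converges in distribution for each of these processes.
\end{itemize}
The same holds with the constraint $\alpha_k\le\beta_k^*$ in place of $\beta_k\le\beta_k^*$.
\end{corollary}

\begin{proof}
By Section 2, (a) implies (b) and (c). If (a) fails, apply Theorem~\ref{th:opt} with $\omega(x)=\min(x,1)$ and $b_k=a_k^{\nu/(\nu+1)}$. Then $\|\delta_k\|_\nu\le b_k^{1+1/\nu}=a_k$.
\end{proof}

\begin{remark}
(i) Studentizing does not remove the problem. We always have $\hat\sigma_n^2\le\ell_n+1$. Hence $T_n/\hat\sigma_n\to\infty$ in probability in Theorem~\ref{th:opt} if $\ell_n$ grows slowly enough. For $\nu=1$ and $a_k=1/k$, the proof gives $T_n/\sqrt{\log n}\to\infty$ in probability. The test with the bandwidth $\ell_n=\log n$ of Schnurr and Dehling then rejects a true hypothesis with probability tending to one.

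(ii) No rate of approximation suffices if the distribution functions are merely continuous. Given positive numbers $a_k\downarrow0$, choose a modulus with $\omega(a_k)\ge k^{-1/2}$ and take $b_k=k^{-1/2}$. The resulting counterexample has $\delta_k\le a_k$ for $k\ge h+2$.
\end{remark}

\section{Proofs}

Until the proof of Theorem~\ref{th:opt} we assume (A1)--(A3). The letter $C$ denotes constants that depend only on $h$, $L$, $(b_k)$ and $(\alpha_k)$. Replacing $b_k$ by $\min_{j\le k}b_j+2^{-k}$, we may assume that $(b_k)$ is positive and nonincreasing.

We first introduce a measure of the distance from a tie. Let $\gamma_i$ be the smallest of the numbers $|X_j-X_l|$ and $|Y_j-Y_l|$, $i\le j<l\le i+h$. Put $\kappa:=h(h+1)L$ and $\rho_i:=\kappa\,\omega(\gamma_i)$. By (A1) and a union bound,
\begin{equation}\label{small}
 P(\rho_i\le x)\le x\qquad(x\ge0).
\end{equation}

Fix a power of two $m_0>4h$ and let $\bbd:=\{m_0,2m_0,4m_0,\dots\}$. Both $\xi_i$ and $\rho_i$ are functions of $D_{i+1},\dots,D_{i+h}$. For $m\in\bbd$, their \emph{approximations at scale $m$}, written $\tilde\xi_i$ and $\tilde\rho_i$, are obtained by substituting $D_j^{(m/4-h)}$ for $D_j$. They are functions of $Z_{i-m/4},\dots,Z_{i+m/4}$. Suppressing $m$ in the notation, set
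\[
 e_i:=\kappa\sum_{j=i+1}^{i+h}\omega\big(\|D_j-D_j^{(m/4-h)}\|\big),\qquad
 b:=\kappa h\,b_{m/4-h},\qquad u_i:=(e_i-b)^+ .
\]
The substitution changes each difference in the window by at most the sum of the $h$ errors. By subadditivity of $\omega$ and (A2),
\begin{equation}\label{basic}
 |\rho_i-\tilde\rho_i|\le b+u_i,\qquad
 \xi_i=\tilde\xi_i\ \text{ if }\ \tilde\rho_i>b+u_i,\qquad Eu_i\le b^2 .
\end{equation}
By (A3) and Cauchy condensation, the numbers
\[
 \eta_m:=\sqrt m\,b+m\,\alpha_{m/2}\qquad\text{satisfy}\qquad\sum_{m\in\bbd}\eta_m<\infty .
\]

Let $\tau_\epsilon(x):=(1-x/\epsilon)^+$. We denote by $\mathcal G$ the family of processes $g=(g_i)$ consisting of $(\xi_i)$ and of $(\tau_\epsilon(\rho_i))$ for all $\epsilon>0$. For an interval $I$ and $g\in\mathcal G$ define
\[
 S_I(g):=\sum_{i\in I}(g_i-Eg_0),\qquad S_I^*(g):=\max_{I'\subset I}|S_{I'}(g)|,\qquad
 R_I:=\sup_{\epsilon>0}\sum_{i\in I}\big(\tau_\epsilon(\rho_i)-4\epsilon\big),
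\]
where the maximum is over subintervals. The variable $R_I$ measures the excess of near ties in $I$. Indeed, taking $\epsilon=2x$ gives
\begin{equation}\label{count}
 \#\{i\in I:\rho_i\le x\}\le2R_I+16|I|x\qquad(x>0).
\end{equation}
The letter $H$ will stand for $R$ or for any $S^*(g)$. In each case
\begin{equation}\label{sub}
 0\le H_I\le|I|,\qquad H_{I\cup I'}\le H_I+H_{I'}\quad\text{for adjacent intervals }I,I'.
\end{equation}
We define $\tilde g_i$, $\tilde S^*_I$ and $\tilde R_I$ from $\tilde\xi_i$ and $\tilde\rho_i$ in the same way, keeping the centering $Eg_0$. Then \eqref{count} and \eqref{sub} also hold with tildes. For an interval $B$ of length $m$, put
\[
 N_B:=\sum_{i\in B}|g_i-\tilde g_i|,\qquad Q_B:=mb+\Big(m\sum_{i\in B}u_i\Big)^{1/2}.
\]
Clearly $|S_B^*-\tilde S_B^*|\le N_B$, and \eqref{basic} gives
\begin{equation}\label{Q}
 \|Q_B\|_2\le2mb\le2\sqrt m\,\eta_m .
\end{equation}

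The first lemma contains pointwise bounds on the approximation errors.

\begin{lemma}\label{le:path}
For each $g\in\mathcal G$ and $m\in\bbd$ there is a nonrandom $y\ge b$ such that
\begin{equation}\label{point}
 |g_i-\tilde g_i|\le\frac by1_{\{\tilde\rho_i\le2y\}}+1_{\{\tilde\rho_i\le2x\}}+\frac{u_i}x\qquad\text{for all }x\ge b.
\end{equation}
Furthermore, if $|B|=m$, then
\[
 N_B\le4\tilde R_B+65Q_B,\qquad R_B\le2\tilde R_B+17Q_B,\qquad\tilde R_B\le2R_B+17Q_B .
\]
\end{lemma}

\begin{proof}
If $\xi_i\ne\tilde\xi_i$, then $\tilde\rho_i\le x+u_i$ by \eqref{basic}, so $\tilde\rho_i\le2x$ or $u_i>x$. This proves \eqref{point} for $g=\xi$, with $y=b$.

For $g_i=\tau_\epsilon(\rho_i)$ take $y=\max(\epsilon,b)$. Choose $\rho^*$ between $\rho_i$ and $\tilde\rho_i$ with $|\rho^*-\tilde\rho_i|\le b$ and $|\rho^*-\rho_i|\le u_i$. The difference $|\tau_\epsilon(\rho^*)-\tau_\epsilon(\tilde\rho_i)|$ is at most $\min(1,b/\epsilon)=b/y$, and it vanishes if $\tilde\rho_i>2y$. Next, $|\tau_\epsilon(z')-\tau_\epsilon(z)|\le|z'-z|/z$ for $z>0$ and $z'\ge0$. For $z\le\epsilon$ this follows from the Lipschitz bound, and for $z>\epsilon$ from $\tau_\epsilon(z)=0$ and $\tau_\epsilon(z')\le\tau_z(z')$. If $\tilde\rho_i>2x$, then $\rho^*>x$, and hence $|\tau_\epsilon(\rho_i)-\tau_\epsilon(\rho^*)|\le u_i/x$. This proves \eqref{point}.

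Now let $x=Q_B/m$, so that $x\ge b$ and $\sum_{i\in B}u_i/x\le Q_B$. Summing \eqref{point} and using \eqref{count} gives the bound on $N_B$. For $\epsilon\ge x$, \eqref{basic} yields $\tau_\epsilon(\rho_i)\le(1+b/\epsilon)\tau_{\epsilon+b}(\tilde\rho_i)+u_i/\epsilon$. Therefore
\[
 \sum_{i\in B}\tau_\epsilon(\rho_i)\le\Big(1+\frac b\epsilon\Big)\big(\tilde R_B+4m(\epsilon+b)\big)+Q_B\le2\tilde R_B+4m\epsilon+13Q_B .
\]
For $\epsilon<x$ the left-hand side is at most its value at $x$, hence at most $2\tilde R_B+17Q_B$. This bounds $R_B$. The same argument applies with $\rho_i$ and $\tilde\rho_i$ interchanged.
\end{proof}

The next lemma is the source of the improved rate. Its point is that $b$ multiplies the $L^2$-norm of $V$ and not its supremum.

\begin{lemma}\label{le:key}
Let $g\in\mathcal G$ and $m\in\bbd$. Then $E|g_i-\tilde g_i|\le11b$. If $0\le V\le m$ and $V$ is a function of $(Z_j)_{j\ge i+3m/4}$, or of $(Z_j)_{j\le i-3m/4}$, then
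\[
 E\big(|g_i-\tilde g_i|\,V\big)\le51\,b\,\|V\|_2+8m\,\alpha_{m/2}.
\]
\end{lemma}

\begin{proof}
For $x\ge b$, \eqref{small} and \eqref{basic} give
\[
 P(\tilde\rho_i\le2x)\le P(\rho_i\le4x)+P(u_i>x)\le5x .
\]
The first claim follows from \eqref{point} with $x=b$. For the second, we may assume that $v:=\|V\|_2>0$. Let $\Omega_0=\{V\le v\}$ and $\Omega_j=\{2^{j-1}v<V\le2^jv\}$ for $j\ge1$. Only indices with $2^jv\le2m$ are needed. On $\Omega_j$ we use \eqref{point} with $x=2^jb$. By the definition of $\alpha_{m/2}$,
\[
 E\big(|g_i-\tilde g_i|V1_{\Omega_j}\big)\le2^jv\big(10\cdot2^jb\,P(\Omega_j)+2\alpha_{m/2}\big)+\frac vbE(u_i1_{\Omega_j}).
\]
Now sum over $j$, using $\sum_j4^jP(\Omega_j)\le5$, $\sum_j2^jv\le4m$ and $Eu_i\le b^2$.
\end{proof}

We aim to show that the finite numbers
\[
 M_n:=1+\max_{m\in\bbd,\,m\le n}\ \sup_H\ m^{-1/2}\|H_{[1,m]}\|_2,\qquad n\in\bbd,
\]
are bounded. We begin by estimating the interaction of separated blocks in terms of them.

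\begin{lemma}\label{le:dec}
Let $m\in\bbd$.
\begin{itemize}
\item[(i)] If $B,B'$ are intervals of length $m$ at distance at least $m$, and $t>0$, then
\[
 E\big((H_B-t)^+H_{B'}\big)\le Cm\big(M_m^3\sqrt m/t+M_m\eta_m\big).
\]
\item[(ii)] If $g\in\mathcal G$ and $2m\le k\le l\le4m$, then $\big|\sum_{j=k}^l\Cov(g_0,g_j)\big|\le CM_m\eta_m$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $M=M_m$. By \eqref{Q}, Lemma~\ref{le:path} and $\eta_m\le C$, the variables $Q_B$, $\tilde R_B$, $N_B$ and $\tilde S_B^*$ all have $L^2$-norm at most $CM\sqrt m$. Apply Lemma~\ref{le:key} with $V=\tilde H_{B'}$ and sum over $i\in B$. This gives the first of the bounds
\begin{equation}\label{cross}
 E(N_B\tilde H_{B'})\le CmM\eta_m,\qquad E(N_BN_{B'})\le CmM\eta_m .
\end{equation}
The second follows from the first with $H=R$, because
\[
 E(N_BN_{B'})\le4E(N_B\tilde R_{B'})+65\|N_B\|_2\|Q_{B'}\|_2 .
\]

(i) We have $H_B\le2\tilde H_B+\Delta_B$, with $\Delta_B=17Q_B$ if $H=R$ and $\Delta_B=N_B$ if $H=S^*(g)$. In both cases
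$E\big(\Delta_B(\tilde H_{B'}+\Delta_{B'})\big)\le CmM\eta_m$, by the Cauchy--Schwarz inequality and \eqref{Q} in the first case and by \eqref{cross} in the second. The same holds with $B$ and $B'$ interchanged. Hence
\[
 E\big((H_B-t)^+H_{B'}\big)\le2E\big((2\tilde H_B-t)^+\tilde H_{B'}\big)+CmM\eta_m .
\]
We use the standard inequality $|\Cov(U,V)|\le4\alpha_k\|U\|_\infty\|V\|_\infty$ for functions of two parts of $Z$ separated by $k$ time steps. Since $(2z-t)^+\le z^2/t$, the expectation on the right is at most
\[
 t^{-1}E\tilde H_B^2\,E\tilde H_{B'}+8m^2\alpha_{m/2}\le CM^3m^{3/2}/t+8m\eta_m .
\]

(ii) Put $\zeta_i=g_i-Eg_0$, $\tilde\zeta_i=\tilde g_i-Eg_0$ and $B=[1,m]$. By stationarity, $m\sum_{j=k}^l\Cov(g_0,g_j)$ is the sum of $E\zeta_i\zeta_j$ over the three sets
\[
 \mathcal P=\{(i,j)\in B\times B':k\le j-i\le l\},\qquad B'=(2m,3m],\ (3m,4m],\ (4m,5m].
\]
The rows and columns of each $\mathcal P$ are intervals. Therefore
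\[
 \Big|\sum_{\mathcal P}(\zeta_i\zeta_j-\tilde\zeta_i\tilde\zeta_j)\Big|\le N_B\tilde S^*_{B'}+\tilde S^*_BN_{B'}+N_BN_{B'},
\]
which has expectation at most $CmM\eta_m$ by \eqref{cross}. Finally, $|E\tilde\zeta_i\tilde\zeta_j|\le4\alpha_{m/2}+(11b)^2$ on $\mathcal P$, and these terms add up to at most $Cm\eta_m$.
\end{proof}

The following deterministic inequality reduces everything to separated blocks. It is in the spirit of the maximal inequalities in Billingsley (1968), Section 12, and of the dyadic induction in Peligrad and Utev (2005). For $m\le n$ in $\bbd$, we call the intervals $((j-1)m,jm]$, $1\le j\le n/m$, the \emph{$m$-blocks}. Let $\mathcal W_m$ be the set of ordered pairs of $m$-blocks whose indices differ by $2$, $3$, $4$ or $5$. It has at most $8n/m$ elements.

\begin{lemma}\label{le:det}
Let $H$ satisfy \eqref{sub}, let $n\in\bbd$ and $t\ge m_0$, and put $\Phi_t(z):=((z-6t)^+)^2$. Then
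\[
 \Phi_t(H_{[1,n]})\le12\sum_{m\in\bbd,\,m<n}\ \sum_{(B,B')\in\mathcal W_m}(H_B-t)^+H_{B'} .
\]
\end{lemma}

\begin{proof}
Let $z_m$ be the maximum of $H_I$ over all unions $I$ of at most three consecutive $m$-blocks. Then $z_n=H_{[1,n]}$ and $\Phi_t(z_{m_0})=0$. For $m<n$, let $I$ attain $z_{2m}$. It consists of at most six $m$-blocks. Let $B$ be one of them with the largest value of $H$, so that $z_{2m}\le6H_B$. The union of $B$ and its neighbours in $I$ has $H$-value at most $z_m$, and every other block $B'$ of $I$ satisfies $(B,B')\in\mathcal W_m$. Hence $z_{2m}-z_m\le\sum_{B'}H_{B'}$, summed over these other blocks. By convexity,
\[
 \Phi_t(z_{2m})-\Phi_t(z_m)\le\Phi_t'(z_{2m})(z_{2m}-z_m)\le12(H_B-t)^+\sum_{B'}H_{B'} .
\]
Summing over $m$ completes the proof.
\end{proof}

The terms with $m\le t$ vanish, since $H_B\le m$. Taking expectations and using Lemma~\ref{le:dec}(i), we obtain
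\begin{equation}\label{tail}
 E\Phi_t(H_{[1,n]})\le Cn\Big(\frac{M_n^3\sqrt n}t+M_n\sum_{m\in\bbd,\,m>t}\eta_m\Big)\qquad(n\in\bbd,\ t\ge m_0).
\end{equation}

\begin{lemma}\label{le:boot}
$\sup_{n\in\bbd}M_n<\infty$.
\end{lemma}

\begin{proof}
Fix $n'\in\bbd$, write $M=M_{n'}$, and let $n\in\bbd$ with $n\le n'$. By Lemma~\ref{le:dec}(ii) and $\sum\eta_m<\infty$, we have $|\sum_{j=1}^l\Cov(g_0,g_j)|\le CM$ for $l\le n'$. Consequently
\begin{equation}\label{var}
 ES_{[1,l]}(g)^2\le CMl\qquad(l\le n',\ g\in\mathcal G).
\end{equation}

We first treat $R$. Let $\epsilon_j=2^j\sqrt{M/n}$ for $j\ge0$, and let $S^{(j)}$ be the sum $S_{[1,n]}(g)$ for $g_i=\tau_{\epsilon_j}(\rho_i)$. By \eqref{small}, $E\tau_\epsilon(\rho_0)\le\epsilon$. For $\epsilon_{j-1}<\epsilon\le\epsilon_j$ it follows that
\[
 \sum_{i=1}^n\big(\tau_\epsilon(\rho_i)-4\epsilon\big)\le S^{(j)}-n\epsilon_j\le\frac{(S^{(j)})^2}{4n\epsilon_j}.
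\]
For $\epsilon\le\epsilon_0$, the left-hand side is at most $\sum_{i=1}^n\tau_{\epsilon_0}(\rho_i)$. So \eqref{var} gives
\[
 ER_{[1,n]}\le n\epsilon_0+CM\sum_{j\ge1}\epsilon_j^{-1}\le C\sqrt{Mn}.
\]
Now use $z^2\le\Phi_t(z)+12tz$ for $z\ge0$, and \eqref{tail} with $t=m_0M^{5/4}\sqrt n$. This yields
$ER_{[1,n]}^2\le CM^{7/4}n$.

Next we treat $S^*=S^*(g)$. Let $J$ be a power of two with $M^{3/4}\le J<2M^{3/4}$. If $n<Jm_0$, then $(S^*_{[1,n]})^2\le n^2\le CM^{3/4}n$. Otherwise $l:=n/J\in\bbd$. Let $B_1,\dots,B_J$ be the $l$-blocks and put $t=m_0M^{5/4}\sqrt l$. Then
\[
 S^*_{[1,n]}\le\sum_{j=1}^J|S_{B_j}|+2\max_jS^*_{B_j}\le\sum_{j=1}^J|S_{B_j}|+12t+2\Big(\sum_{j=1}^J\Phi_t(S^*_{B_j})\Big)^{1/2}.
\]
By \eqref{var} and \eqref{tail},
\[
 E(S^*_{[1,n]})^2\le C\big(J^2Ml+M^{5/2}l+JM^{7/4}l\big)\le CM^{7/4}n .
\]
These bounds hold for all $n\le n'$ in $\bbd$ and all $g\in\mathcal G$. Hence $M\le1+CM^{7/8}$, which bounds $M$ independently of $n'$.
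\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $g=\xi$. Lemmas~\ref{le:dec}(ii) and~\ref{le:boot} show that the series for $\sigma^2$ satisfies the Cauchy criterion. Taking Ces\`aro means gives $ES_{[1,n]}^2/n\to\sigma^2$. By \eqref{tail} with $t=K\sqrt n$ and $K\ge m_0$,
\[
 \sup_{n\in\bbd}E\Big(\big(n^{-1/2}S^*_{[1,n]}-6K\big)^+\Big)^2\le C\Big(\frac1K+\sum_{m\in\bbd,\,m>K}\eta_m\Big),
\]
which tends to zero as $K\to\infty$. Since $S^*_{[1,n]}$ is nondecreasing in $n$, the whole sequence $(S^*_{[1,n]})^2/n$, $n\ge1$, is uniformly integrable.

The rest follows the scheme of Billingsley (1968), Theorem 19.2. For $\epsilon>0$ and an integer $J\ge1$,
\[
 P\Big(\sup_{|\lambda-\lambda'|\le1/J}|W_n(\lambda)-W_n(\lambda')|>2\epsilon\Big)\le J\,P\big(S^*_{[1,\lceil n/J\rceil]}>\epsilon\sqrt n\big).
\]
By uniform integrability, the upper limit in $n$ of the right-hand side tends to zero as $J\to\infty$. So $(W_n)$ is tight, and every limit point has continuous paths starting at zero. A limit point has stationary increments. By uniform integrability, it has mean zero and variance $\sigma^2\lambda$ at time $\lambda$.

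Consider the increments of $W_n$ over finitely many subintervals of $[0,1]$ at mutual distance at least $\delta>0$. For large $n$, choose $m\in\bbd$ with $\delta n/4<m\le\delta n/2$, and replace $\xi_i$ by its approximation at scale $m$. By Lemma~\ref{le:key}, each increment changes in $L^1$ by at most $11\sqrt n\,b\le22\delta^{-1/2}\eta_m\to0$. The approximating increments depend on parts of $Z$ that are at least $m/2$ apart. They are asymptotically independent, because $\alpha_{m/2}\to0$. Thus a limit point has independent increments over separated intervals, and by continuity over adjacent ones as well. A centered continuous process with stationary independent increments is a multiple of Brownian motion, so the limit point is $\sigma W$. The statements on $\hat p_n$ follow from $\sqrt n(\hat p_n-p)=W_n(1)+O(n^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:var}]
The estimator with bandwidth $\ell\ge1$ is a convex combination of those with bandwidths $\lfloor\ell\rfloor$ and $\lceil\ell\rceil$. So let $\ell=\ell_n$ be an integer. For $z\in\bbr^{n-h}$, extended by zeros,
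\[
 \frac1n\sum_{i,j}\Big(1-\frac{|i-j|}\ell\Big)^+z_iz_j=\frac1{n\ell}\sum_{j\in\bbz}(z_{j+1}+\dots+z_{j+\ell})^2 .
\]
The square root of this expression is a norm, bounded by $\sqrt\ell\max_i|z_i|$. Replacing $\hat p_n$ by $p$ therefore changes $\hat\sigma_n$ by at most $\sqrt\ell\,|\hat p_n-p|=o_P(1)$. After this replacement, the at most $2\ell$ incomplete windows contribute $O(\ell/n)$ in expectation. It remains to show that the average of
\[
 V_j:=S_{(j,j+\ell]}(\xi)^2/\ell,\qquad0\le j\le n-h-\ell,
\]
converges to $\sigma^2$ in probability.

The $V_j$ are uniformly integrable and $EV_j\to\sigma^2$. So it suffices to show, for fixed $K$, that the centered average of $\min(V_j,K)$ tends to zero. Replace $\xi_i$ by its approximation at the scale $m\in\bbd$ with $\ell\le m<2\ell$. The function $z\mapsto\min(z^2,K)$ has Lipschitz constant $2\sqrt K$, so each term changes in $L^1$ by at most $22\sqrt K\eta_m\to0$. Two of the new terms whose indices differ by at least $3\ell$ have covariance at most $4K^2\alpha_\ell$. The variance of their average is therefore $O(K^2(\ell/n+\alpha_\ell))$, which tends to zero. The last assertion follows from Slutsky's lemma.
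\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:opt}]
We first encode a sequence of signs in the patterns. Let $(A_i)$, $(\chi_i)$ and $(G_i)$ be independent i.i.d.\ sequences. Here $A_i$ is uniform on $[0,1]$, $\chi_i$ is uniform on $\{0,1\}$, and $G_i\in(0,1]$ has distribution function $\omega$, so that $\omega(G_i)$ is uniform on $[0,1]$. The signs $s_i\in\{-1,1\}$ will be chosen below, with $(s_i,G_i)_{i\in\bbz}$ independent of $(A_i,\chi_i)_{i\in\bbz}$.

Call $i$ \emph{marked} if $\chi_i=1$ and $\chi_{i-1}=\dots=\chi_{i-h-1}=0$, and let $F_i$ be the indicator that $i-1$ is marked. Put
\[
 (X_i,Y_i):=\begin{cases}
 (3+A_i,\ 3+A_i)&\text{if $i$ is marked},\\
 (3+A_{i-1}+s_iG_i,\ 3+A_{i-1}+G_i)&\text{if $i-1$ is marked},\\
 (A_i,\ A_i)&\text{otherwise}.
 \end{cases}
\]
Condition on $\chi$ and let $j\ge1$. If $j=1$ and $0$ is marked, then $X_j-X_0=s_1G_1$. In every other case, $X_j-X_0$ is the sum of a uniform variable ($A_j$ or $A_{j-1}$) and a variable independent of it. The same applies to $Y$. Since $\omega(x)\ge\min(x,1)$, (i) follows.

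Marked times are at least $h+2$ apart. So a window of $h+1$ times meets at most one pair $\{j,j+1\}$ with $j$ marked. The values on this pair are at least $2$, and all other values in the window are at most $1$. Hence the two patterns differ exactly when the window contains the whole pair and $s_{j+1}=-1$. In other words,
\[
 \xi_i=1-\frac12\sum_{j=1}^hF_{i+j}(1-s_{i+j}).
\]
Let $w_1,\dots,w_n$ either all equal $1$, or equal $1$ up to $[n/2]$ and $-1$ afterwards. For the first choice, $n\hat p_n=\sum w_i\xi_i+O(1)$. For the second, $2\sqrt n\,T_n\ge|\sum w_i\xi_i|-O(1)$. As $(F_i)$ is $(h+1)$-dependent, in both cases
\[
 \sum_{i=1}^nw_i\xi_i=\frac h2\Lambda_n+\text{a nonrandom term}+O_P(\sqrt n),\qquad\Lambda_n:=\sum_{i=1}^nw_iF_is_i .
\]
For (iii) it is thus enough to show that, for any real numbers $x_n$,
\begin{equation}\label{goal}
 n^{-1/2}|\Lambda_n-x_n|\to\infty\quad\text{in probability}.
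\end{equation}
In the rest of the proof, $l$ and $m$ range over the powers of two.

\medskip\noindent\emph{Case 1: $\sum_kb_k/\sqrt k=\infty$.}
Put $c_k=\min(b_k,k^{-1/2})$, $\theta_m=c_m-c_{2m}$ and $d_m=\sqrt m\,\theta_m\in[0,1]$. By Cauchy condensation,
\[
 t_n:=\sum_{m\le n}d_m\ge(1-2^{-1/2})\sum_{m\le n}\sqrt m\,c_m-1\to\infty .
\]
Let $(\varepsilon_i)$ be i.i.d.\ standard normal and independent of $A,\chi,G$. Let $Z_i=(A_i,\chi_i,G_i,\varepsilon_i)$ and $\Gamma_{i,m}=m^{-1/2}(\varepsilon_i+\dots+\varepsilon_{i-m+1})$. Define
\[
 s_i=\sgn\Gamma_{i,m}\quad\text{if }c_{2m}<\omega(G_i)\le c_m,\qquad s_i=1\quad\text{if }\omega(G_i)>c_1 .
\]
If $\omega(G_0)>c_k$, then $s_0$ is determined by $Z_{-k},\dots,Z_0$. Otherwise we approximate $X_0$ by dropping the term $s_0G_0$. This proves (ii).

Given $\varepsilon$, the variables $F_is_i$ are bounded and $(h+1)$-dependent, with conditional means
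\[
 EF_0\cdot\Big(1-c_1+\sum_m\theta_m\sgn\Gamma_{i,m}\Big).
\]
Also $n\sum_{m>n}\theta_m\le\sqrt n$. Up to a nonrandom term and an error $O_P(\sqrt n)$, the variable $\Lambda_n/EF_0$ therefore equals $\sqrt{2/\pi}\,\Lambda_n'+\Lambda_n''$, where
\[
 \Lambda_n'=\sum_{m\le n}\theta_m\sum_{i=1}^nw_i\Gamma_{i,m},\qquad
 \Lambda_n''=\sum_{m\le n}\theta_m\sum_{i=1}^nw_i\psi(\Gamma_{i,m}),
\]
and $\psi(x)=\sgn x-\sqrt{2/\pi}\,x$.

For jointly normal standardized variables $\Gamma,\Gamma'$ with correlation $\varrho\ge0$, the arcsine formula gives $E\psi(\Gamma)\psi(\Gamma')=\frac2\pi(\arcsin\varrho-\varrho)\in[0,\varrho^3]$. For $l\le m$, the correlation of $\Gamma_{i,l}$ and $\Gamma_{j,m}$ lies in $[0,\sqrt{l/m}]$. Given $i$, it is nonzero for at most $2m$ values of $j$. Hence
\[
 E(\Lambda_n'')^2\le4n\sum_{l\le m\le n}\frac lm\,d_ld_m\le8nt_n .
\]
The variable $\Lambda_n'$ is normal. Since $\sum_{i=k+1}^nw_iw_{i-k}\ge n-3k$,
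\[
 \Cov\Big(\Lambda_n',\sum_{j=1}^nw_j\varepsilon_j\Big)\ge\sum_{m\le n}d_m(n-3m)\ge n(t_n-6).
\]
So $\Lambda_n'$ has standard deviation at least $\sqrt n(t_n-6)$, while all other random terms are $O_P(\sqrt{nt_n})$. It follows that $|\Lambda_n-x_n|/\sqrt{nt_n}\to\infty$ in probability, which implies \eqref{goal}. For $b_k=k^{-1/2}$, the number $t_n$ is of order $\log n$.

\medskip\noindent\emph{Case 2: $\sum_k\beta_k^*=\infty$.}
Now put $c_k=\min(\beta_k^*/2,1/k)$ and $\theta_m=c_m-c_{2m}$. Summation by parts, as above, gives $\sum_mm\theta_m=\infty$. Let $(U_j)$ be i.i.d.\ with $P(U_0=m)=\theta_m/m$ for $m\ge2$ and the remaining mass at $1$. Then
\[
 EU_0^2=\infty,\qquad E(U_0-k)^+\le\sum_{m>k}\theta_m\le\min(c_k,1/2)\quad(k\ge1).
\]
Let $(\varepsilon_j)$ be i.i.d.\ symmetric signs, with $A,\chi,G,U,\varepsilon$ independent. Define
\[
 j(i):=\min\{j\le i:j+U_j>i\},\qquad s_i:=\varepsilon_{j(i)},\qquad Z_i:=(A_i,\chi_i,G_i,s_i).
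\]
The minimum exists almost surely by the Borel--Cantelli lemma. For $k\ge h+2$ we can take $\delta_k=0$.

If only indices $j\ge1$ are allowed in the definition of $(s_i)_{i\ge k}$, we obtain a sequence independent of $(s_i)_{i\le0}$. It agrees with the original one unless $j+U_j>k$ for some $j\le0$. This event has probability at most $E(U_0-k)^+$. Hence $\beta_k\le2c_k\le\beta_k^*$. This proves (ii), and also $\beta_k\to0$.

The sequence $V_j:=\sum_iF_i1_{\{j(i)=j\}}$ is stationary and ergodic. The event that $j+U_j\le0$ for all $j<0$ has probability at least $1/2$ and is independent of $U_0$ and $\chi$. On this event $V_0=F_0+\dots+F_{U_0-1}$. Thus $EV_0^2=\infty$, and $v_K:=E(V_0^21_{\{U_0\le K\}})\to\infty$ as $K\to\infty$.

Write $\Lambda_n=\sum_j\varepsilon_jV_{j,n}$ with $V_{j,n}=\sum_{i=1}^nw_iF_i1_{\{j(i)=j\}}$. Fix $K$ with $v_K>0$, and consider the indices $j\in[1,n]$ with $U_j\le K$. They satisfy $|V_{j,n}|\le K$, and all but at most $2K$ of them satisfy $|V_{j,n}|=V_j$. Condition on $U$ and $\chi$. By the ergodic theorem and Lindeberg's theorem, the contribution of these indices to $\Lambda_n/\sqrt n$ converges in distribution to $N(0,v_K)$, for almost every $(U,\chi)$. This contribution is conditionally independent of the rest of the sum. Consequently, for every $x>0$,
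\[
 \limsup_{n\to\infty}P\big(|\Lambda_n-x_n|\le x\sqrt n\big)\le x/\sqrt{v_K}.
\]
Letting $K\to\infty$ proves \eqref{goal}.
\end{proof}

\section{Conclusion}

For $1$-approximating functionals with Lipschitz distribution functions of the differences, $\sum_k(\sqrt{a_k/k}+\alpha_k)<\infty$ is the exact condition on monotone rates under which the central limit theorem for $\hat p_n$ and the limit theorem for $T_n$ always hold. The test of Schnurr and Dehling, with the Bartlett kernel and the usual critical values, is valid on this larger class whenever $\sigma>0$. Any bandwidth that tends to infinity more slowly than $n$ may be used.

The optimality concerns the class of all processes with given rates. Particular models, such as linear or Gaussian processes, can satisfy the limit theorems at slower rates. Theorem~\ref{th:opt} shows that any such result has to use more about the model than its approximation and mixing rates.

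\end{document}
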